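\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{df}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\fS}{\mathfrak{S}}
\newcommand{\bS}{\bar{\mathfrak{S}}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\gp}{\mathrm{gp}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}
\title{Purity results for $p$-divisible groups and abelian schemes over singular bases of mixed characteristic}
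\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract.} Fix a prime $p$. Let $R$ be a complete normal local ring of mixed characteristic $(0,p)$, and let $U\subset\Spec R$ be the complement of a closed subset of the special fibre which has codimension at least $2$ in $\Spec R$. We give criteria for abelian schemes and $p$-divisible groups over $U$ to extend, after a finite \'etale cover of $U$. They carry the purity theorem of Vasiu and Zink from regular rings to large classes of singular rings, among them quotient singularities and log regular rings. For a log smooth scheme with reduced special fibre over a discrete valuation ring of ramification index $e$ the answer is complete: purity up to \'etale covers holds at all points if and only if either $e\le p-2$, or $e=p-1$ and $p$ divides the thickness of every double point.

\bigskip\noindent
{\bf Key words:} $p$-divisible groups, abelian schemes, Frobenius modules, log regular rings, solid algebras, N\'eron models.

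\bigskip\noindent
{\bf MSC 2020:} 11G10, 11G18, 13A35, 14A21, 14F30, 14K10, 14L05.

\section{Introduction}

Throughout, $p$ is a fixed prime. Following \cite{VZ}, Definition 2, a noetherian local ring of depth at least $2$ is called {\it quasi-healthy} (resp. {\it $p$-quasi-healthy}) if all abelian schemes (resp. $p$-divisible groups) over its punctured spectrum extend across the closed point. For a singular ring, the fundamental group of the punctured spectrum is a first obstruction. The next definition sets this obstruction aside.

\begin{df}\label{D1}
An open subscheme of a normal noetherian flat $\Z_{(p)}$-scheme $X$ is admissible if it contains $X_{\mathbb Q}$ and the generic points of $X_{\mathbb F_p}$. A local ring is strict if it is noetherian, complete, normal, of mixed characteristic $(0,p)$, and has an algebraically closed residue field.

Let $R$ be strict and $U\subset\Spec R$ admissible. An abelian scheme or a $p$-divisible group over $U$ extends potentially if, for some connected finite \'etale cover $U'\to U$, its pull back to $U'$ extends to the normalization of $\Spec R$ in $U'$.
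\end{df}

All objects of either kind over $U$ extend to $\Spec R$ if and only if they all extend potentially and $U$ is simply connected (Lemma \ref{Lpi}).

An example of Raynaud and Gabber (\cite{dJO}, Section 6) shows that regular rings need not be quasi-healthy. The main result of Vasiu and Zink (\cite{VZ}, Theorem 3) says that a strict regular ring is quasi-healthy if it has a quotient
\begin{equation}\label{eVZ}
\begin{gathered}
W(k)[[T_1,T_2]]/(p-g),\\
g\in(T_1,T_2),\quad g\notin(p,T_1^p,T_2^p,T_1^{p-1}T_2^{p-1}),
\end{gathered}
\end{equation}
and that in dimension $2$ it is also $p$-quasi-healthy. Gabber and Vasiu (\cite{GV}, Theorem 1) proved that the same rings are $p$-quasi-healthy in every dimension. Recently Guo (\cite{Gu}, Corollary F) gave a prismatic criterion for an individual $p$-divisible group to extend. In all these results the base is regular. In ours, a regular ring occurs only as an auxiliary algebra.

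\begin{df}\label{D2}
Let $S$ be a regular local ring of mixed characteristic $(0,p)$. Let $\p$ be a prime of $S$ containing $p$, and let $y_1,\ldots,y_s$ be regular parameters of $S_\p$. We call $\p$ critical if $p\in(y_1^p,\ldots,y_s^p,(y_1\cdots y_s)^{p-1})S_\p$.
\end{df}

This does not depend on the parameters (Lemma \ref{Lcrit}). Our general criterion is proved in Subsection \ref{S51}.

\begin{thm}\label{T1}
Let $R\to S$ be a local homomorphism of strict rings with the same residue field, where $S$ is regular. Let $U\subset\Spec R$ be admissible. Assume that its inverse image $V\subset\Spec S$ is admissible and contains all critical primes of $S$.

\medskip
{\bf (a)} If $\Hom_R(S,R)\ne0$, then every abelian scheme and every $p$-divisible group over $U$ extends potentially.

\smallskip
{\bf (b)} If $U$ is simply connected and $\Pic U$ is a torsion group, then every abelian scheme over $U$ extends to $\Spec R$.
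\end{thm}

The case $S=R$ of (a) contains \cite{VZ}, Theorem 3 and \cite{GV}, Theorem 1 (b). Part (a) applies whenever $S$ is finite over $R$, or $R$ is a direct summand of $S$. For instance, let $O$ be a strict discrete valuation ring of ramification index at most $p-1$. Then (a) applies, for all admissible $U$, to the invariants of any finite group of $O$-automorphisms of $O[[T_1,\ldots,T_d]]$, whether or not $p$ divides its order. Part (b) shows that the hypothesis (\ref{eVZ}) suffices, unchanged, for many singular rings.

\begin{cor}\label{C1}
Let $R$ be a normal noetherian local ring of dimension $d\ge2$ with a faithfully flat strict local algebra $\hat R$ of dimension $d$ that has a quotient (\ref{eVZ}). Assume that the punctured spectrum of $\hat R$ is simply connected and has a torsion Picard group. (This holds if $\hat R$ is regular, and also if $d\ge4$ and $\hat R$ is a complete intersection of any codimension.) Then $R$ is quasi-healthy.
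\end{cor}

We turn to log regular rings. By \cite{K}, Theorem 3.2, a strict log regular ring has the form $R=W(k)[[Q]]/(E)$. Here $Q$ is a fine, saturated, sharp monoid, and $E$ is a series with constant term $p$ whose reduction $h\in k[[Q]]$ is non-zero. Let $v_1,\ldots,v_r:Q^{\gp}\twoheadrightarrow\Z$ be the primitive linear forms, non-negative on $Q$, that define the facets of $Q$. We write $t^u$ for the monomial attached to $u\in Q$. For a power $q$ of $p$, let $\mathfrak i_q\subset k[[Q]]$ be the ideal generated by the $t^u$ with $\max_iv_i(u)\ge q$.

\begin{thm}\label{T2}
Let $U\subset\Spec R$ be admissible, and let $\mathfrak a\subset k[[Q]]$ be an ideal whose zero set is the complement of $U$. Every abelian scheme and every $p$-divisible group over $U$ extends potentially in each of the following two cases.

\medskip
{\bf (a)} We have $h^{(q-1)/(p-1)}\mathfrak a\not\subset\mathfrak i_q$ for some power $q$ of $p$.

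\smallskip
{\bf (b)} The series $h$ is a unit times a monomial $t^u$, we have $v_i(u)\le p-1$ for all $i$, and $v_i\equiv v_j \bmod p$ whenever $v_i(u)=v_j(u)=p-1$.
\end{thm}

Part (a) follows from Theorem \ref{T1}. Part (b) needs a further argument, because the regular algebra used in its proof may have critical primes outside $V$.

Now let $O$ be a discrete valuation ring of mixed characteristic $(0,p)$ and ramification index $e$, with its standard log structure. Let $X$ be a fine saturated log scheme of finite type which is log smooth over $O$, of pure relative dimension at least $1$. For each point $x$ of the special fibre we fix a {\it strict completion} $R_x$, i.e. a complete noetherian flat local $\mathcal O_{X,x}$-algebra such that $R_x/\mathfrak m_xR_x$ is an algebraically closed field. It is a strict log regular ring. A {\it double point} is a point $x$ of codimension $2$ in $X$ which lies on two \'etale local branches of the special fibre. Its monoid $Q$ has rank $2$, and its {\it thickness} is the index of $(v_1,v_2)(Q^{\gp})$ in $\Z^2$. For example, the node $yz=\pi^\nu$, with $\pi$ a uniformizer of $O$, has thickness $\nu$.

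\begin{thm}\label{T3}
Assume that the special fibre of $X$ is reduced, or that all characteristic monoids of $X$ are simplicial (the latter always holds in relative dimension $1$). Then the following three statements are equivalent.

\medskip
{\bf (i)} For all $x$, every abelian scheme over an admissible open subscheme of $\Spec R_x$ extends potentially.

\smallskip
{\bf (ii)} The same holds for $p$-divisible groups.

\smallskip
{\bf (iii)} The order of vanishing of $p$ along each component of the special fibre is at most $p-1$, and $p$ divides the thickness of each double point at which this order is $p-1$ on both branches.

\medskip\noindent
For a reduced special fibre, (iii) says that either $e\le p-2$, or $e=p-1$ and $p$ divides the thickness of every double point.
\end{thm}

Thus a singularity can restore purity. If $O$ is strict and $e=p-1$, then $O[[y,z]]/(yz-\pi^p)$ is quasi-healthy and $p$-quasi-healthy, whereas the regular ring $O[[y,z]]/(yz-\pi)$ is neither (Subsection \ref{S54}).

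Subsection \ref{S55} gives a normal ring with a simply connected punctured spectrum and a quotient (\ref{eVZ}) which is not quasi-healthy. So the condition on $\Pic U$ in Theorem \ref{T1} (b) cannot be dropped. The same ring shows that (iii) does not imply (i) or (ii) for arbitrary log smooth $X$. We leave two questions open. We do not know whether Theorem \ref{T1} (b) holds for $p$-divisible groups. And for arbitrary log smooth $X$ we show that (iii) is necessary and that the condition of Theorem \ref{T2} (b) is sufficient, but we have no exact criterion. The gap concerns only points at which two branches of order exactly $p-1$ meet in codimension at least $3$.

The proofs rest on the prismatic Dieudonn\'e theory of \cite{ALB}. The modules of Section \ref{S2} are obtained by a gluing similar to that of \cite{Gu}, Theorem E. The use of annihilators in Lemma \ref{Lcrit} comes from \cite{VZ}, Lemma 12 and from Fedder's criterion \cite{F}. Algebras with $\Hom_R(S,R)\ne0$ are Hochster's solid algebras \cite{H}, and the regular algebra used for Theorem \ref{T2} is the completed Cox ring \cite{C}. The two main new steps are the descent of $p$-divisible groups along solid algebras (Proposition \ref{Pdesc}) and the study of Frobenius modules with an action of $\mu_p$ (Proposition \ref{Pmu}).

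Section \ref{S2} attaches Frobenius modules to $p$-divisible groups, and Section \ref{S3} proves that they are free. Sections \ref{S4} and \ref{S5} deduce the extension results. Section \ref{S6} gives an application to N\'eron models.

\section{Preliminaries}\label{S2}

Over a normal noetherian integral scheme with function field of characteristic $0$, homomorphisms between the generic fibres of two $p$-divisible groups (\cite{T}, Theorem 4) or of two abelian schemes (\cite{FC}, Chapter I, Proposition 2.7) extend uniquely. Hence extensions are unique, they can be recognized at the generic point, and a direct factor of an object that extends also extends. We use this without further comment.

Let $k$ be an algebraically closed field of characteristic $p$. Put
$$\fS=W(k)[[t_1,\ldots,t_r]],\qquad\bS=\fS/p\fS.$$
Let $\sigma$ be the Frobenius lift on $\fS$ with $\sigma(t_i)=t_i^p$. It is finite and free. Let $E\in\fS$ have constant term $p$ and reduction $h\ne0$ in $\bS$, and put $S=\fS/(E)$. Every strict regular ring has this form. We identify the primes of $S$ containing $p$ with the primes of $\bS$ containing $h$. For an ideal $J\subset\bS$, let $J^{[p]}$ be the ideal generated by the $p$-th powers of its elements.

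\begin{df}\label{D3}
A Frobenius module is a finitely generated $\fS$-module $N$ with linear maps $\varphi:\sigma^*N\to N$ and $\psi:N\to\sigma^*N$ whose two composites are multiplication by $E$.
\end{df}

As $\sigma$ is flat, Frobenius modules form an abelian category. If $pN=0$, then each $\Ext^i_{\bS}(N,\bS)$ is a Frobenius module as well, through the maps induced by $\psi$ and $\varphi$.

Let $V\subset\Spec S$ be admissible. Its complement $Z$ is a closed subset of codimension at least $2$ in $\Spec\bS$. A {\it Frobenius system} over $V$ consists of vector bundles $\cN_n$ on $\Spec(\fS/p^n)\setminus Z$ for $n\ge1$, identifications $\cN_{n+1}/p^n=\cN_n$, and compatible maps $\varphi,\psi$ as in Definition \ref{D3}. Let $N_n$ be the module of global sections of $\cN_n$, and put $N_0=0$. Then $N_1$ is a finitely generated reflexive $\bS$-module. We define $C_n$ by the exact sequence
\begin{equation}\label{eC}
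0\to N_{n-1}\xrightarrow{\,p\,}N_n\to N_1\to C_n\to0,
\end{equation}
and we put $D_i=\Ext^i_{\bS}(N_1,\bS)$ for $i\ge1$. By (\ref{eC}) and flat base change along $\sigma$, all the $N_n$, $C_n$ and $D_i$ are Frobenius modules. The $C_n$ and $D_i$ are killed by $p$ and supported in $Z$.

We call the system {\it free} if all $C_n$ and $D_i$ vanish. Then $N_1$ is free, and a basis of it lifts to a basis of $\cN_n$. Hence $M=\varprojlim N_n$ is a Frobenius module which is free over $\fS$, and $M/p^n$ restricts to $\cN_n$.

We will use the following results.

\begin{thm}\label{TD}
Let $A$ be a $p$-complete ring which is either perfectoid or a noetherian local complete intersection.

\medskip
{\bf (a)} {\rm(\cite{ALB}, Section 1.4)} There is a contravariant functor $G\mapsto\mathbb M(G)$, compatible with base change, from $p$-divisible groups over $A$ to crystals of vector bundles on the prismatic site of $A$, equipped with a linearized Frobenius whose cokernel is killed by the prismatic ideal $I$.

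\smallskip
{\bf (b)} {\rm(Lau, Scholze--Weinstein; see \cite{ALB}, Section 1.4)} If $A=\mathbb A/I$ for a perfect prism $(\mathbb A,I)$, then $\mathbb M$ is an anti-equivalence onto the category of finite projective $\mathbb A$-modules with such a Frobenius.

\smallskip
{\bf (c)} {\rm(\cite{BS}, Corollary 3.8 and \cite{ALB}, Section 5.4)} The $\Z_p$-local systems on $\Spec A[1/p]$ are equivalent to the crystals of vector bundles over the $p$-completion $\mathcal O[1/I]^\wedge$ with a bijective linearized Frobenius. The dual of $T_pG$ corresponds to $\mathbb M(G)[1/I]^\wedge$, functorially in $A$ and $G$.
\end{thm}

A $p$-divisible group $G$ over $V$ gives a Frobenius system as follows. The pair $(\fS,(E))$ is a prism. By (c), the dual Tate module of $G$ gives a finite projective module $M_{\text{\'et}}$ over $\fS[1/E]^\wedge$. For $f\in\fS$ vanishing on $Z$, let $\fS\langle1/f\rangle$ be the $(p,E)$-completion of $\fS[1/f]$. Its quotient by $E$ is the $p$-completion of $S[1/f]$, over which $G$ is defined. So (a) gives a finite projective $\fS\langle1/f\rangle$-module $M_f$. By (c), the modules $M_f/p^n$ and $M_{\text{\'et}}/p^n$ are identified over $(\fS\langle1/f\rangle/p^n)[1/E]$. By \cite{BL} they glue to a vector bundle on $\Spec(\fS/p^n)[1/f]$, and the maps $\varphi$ and $\psi=E\varphi^{-1}$ glue too. As $f$ varies, these bundles form the required $\cN_n$.

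For $i\ne j$, the {\it $(i,j)$-grading} of $\fS$ is the $\Z/p$-grading in which $t_i$ has degree $1$, $t_j$ has degree $-1$, and the other variables have degree $0$. Assume that $E$ has degree $0$. We grade any module $\sigma^*N$ by giving $1\otimes N$ the degree $0$. A Frobenius system is {\it $(i,j)$-graded} if the $N_n$ are graded modules and $\varphi$, $\psi$ and the transition maps preserve degrees.

The grading is an action of $\mu_p$ on $\Spec\fS$. It induces an action on $\Spec S$ which preserves $V$. If $G$ is $\mu_p$-equivariant, then its system is $(i,j)$-graded. Indeed, give $\fS[\zeta]/(\zeta^p-1)$ the Frobenius lift with $\sigma(\zeta)=1$. The inclusion and the coaction $\fS\to\fS[\zeta]/(\zeta^p-1)$ are then flat maps of prisms, and the construction above commutes with base change along them.

\section{Freeness of Frobenius systems}\label{S3}

We keep the notation of Section \ref{S2}.

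\begin{lemma}\label{Lcrit}
{\bf (a)} A prime $\p\ni p$ of $S$ is critical if and only if $h\p\subset\p^{[p]}$ in $\bS$.

\smallskip
{\bf (b)} Let $C$ be a Frobenius module killed by $p$, with annihilator $J\subset\bS$. Then $hJ\subset J^{[p]}$, and $h\p\subset\p^{[p]}$ for each minimal prime $\p$ of $J$.
\end{lemma}
\pf Let $\Lambda$ be a regular local ring with regular parameters $y_1,\ldots,y_s$. The ring $\Lambda/(y_1^p,\ldots,y_s^p)$ has length $p^s$, and its socle is generated by $(y_1\cdots y_s)^{p-1}$. An element $x\in\Lambda$ maps to this socle if and only if $\Lambda/(x,y_1^p,\ldots,y_s^p)$ has length at least $p^s-1$. Apply this to $(\Lambda,x)=(S_\p,p)$ and to $(\bS_\p,h)$. Both rings have the same dimension, and both quotients are $\bS_\p/(h,\p^{[p]})$. As $\p^{[p]}$ is $\p$-primary, (a) follows.

By flatness of $\sigma$, the annihilator of $\sigma^*C$ is $J^{[p]}$. Multiplication by $h$ on $\sigma^*C$ factors through $C$, so $hJ\subset J^{[p]}$. Write $\p=(J:x)$. Then $x^ph\p\subset hJ\subset J^{[p]}$, and so $h\p\subset(J^{[p]}:x^p)=\p^{[p]}$, again by flatness.\eop

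Applying this to the modules $C_n$ and $D_i$, we get:

\begin{prop}\label{Pfree}
If $V$ contains all critical primes of $S$, then every Frobenius system over $V$ is free.
\end{prop}

For the rest of this section we assume that
\begin{equation}\label{emon}
h=\text{unit}\cdot t_1^{a_1}\cdots t_r^{a_r},\qquad0\le a_i\le p-1.
\end{equation}
Put $P=\{i\mid a_i=p-1\}$. For a set $I$ of indices let $\p_I=(t_i\mid i\in I)\subset\bS$.

\begin{lemma}\label{Lmon}
Let $C$ be a Frobenius module killed by $p$.

\medskip
{\bf (a)} Its annihilator $J$ is a radical ideal, and each minimal prime of $J$ is of the form $\p_I$ with $I\subset P$.

\smallskip
{\bf (b)} Let $\p=\p_I$ be such a prime, and let $i\ne j$ lie in $I$. If $C$ is $(i,j)$-graded and $\varphi$ preserves degrees, then $C_\p$ lies in degree $0$.
\end{lemma}
\pf Define $\tau(\sum c_bt^b)=\sum c_{pb}^{1/p}t^b$. Then $\tau(x)=\Phi((t_1\cdots t_r)^{p-1}x)$, where $\Phi(y)^p$ is the coefficient of $(t_1\cdots t_r)^{p-1}$ in $y$ for the monomial basis of $\bS$ over $\bS^p$. We have $\Phi(J^{[p]})\subset J$, and $h$ divides $(t_1\cdots t_r)^{p-1}$. By Lemma \ref{Lcrit} (b), $\tau$ therefore preserves $J$, and likewise each minimal prime $\p$ of $J$. As $\tau(x^p)=x$, the ideal $J$ is radical.

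Let $I=\{i\mid t_i\in\p\}$ and $y=\prod_{i\notin I}t_i$. If $\p\ne\p_I$, there is a non-zero $x\in\p$ which involves no $t_i$ with $i\in I$. Let $t^b$ be a monomial of $x$. For large $s$, the element $\tau^s(y^{p^s}t^{-b}x)\in\p$ is a unit times $y$. This is absurd, so $\p=\p_I$. Finally, $ht_i\in\p_I^{[p]}$ forces $a_i=p-1$ for $i\in I$.

We prove (b). The localization at $\p$ is graded, since it is obtained by inverting elements $\sigma(x)$, which have degree $0$. By (a), $C_\p$ is a vector space over $\kappa(\p)$, say of dimension $c$. On $\sigma^*C_\p\cong(\bS_\p/\p^{[p]})^c$, multiplication by $h$ has an image of length $c$. It factors through $\varphi$, so $\varphi:\sigma^*C_\p\to C_\p$ is onto. Thus $C_\p$ is generated in degree $0$ over the field $\kappa(\p)$, which itself lies in degree $0$.\eop

\begin{lemma}\label{Ltwo}
Suppose that $1,2\in P$, and let $\q=(t_1,t_2)$. For a $(1,2)$-graded Frobenius system we have $(C_n)_\q=0$ for all $n$, and $(N_1)_\q$ has a basis of degree $0$.
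\end{lemma}
\pf We localize all modules at $\q$ and omit the subscript. The reflexive module $N_1$ is now free, say of rank $\rho$, and it has a homogeneous basis. Let $L_n$ be the image of $N_n$ in $N_1$. The module $C_n=N_1/L_n$ has finite length, so $\q$ kills it by Lemma \ref{Lmon} (a). Hence the decreasing sequence $L_n$ is stationary. Let $L$ be its limit. By Lemma \ref{Lmon} (b), $N_1/L\cong\kappa(\q)^c$ lies in degree $0$.

By (\ref{eC}), $N_n$ has a filtration with quotients $L_1,\ldots,L_n$. The transition map $N_{n+m}\to N_n$ induces the inclusions $L_{j+m}\subset L_j$ on them. Its cokernel therefore has length at most $nc$, and the system $(N_n)$ satisfies the Mittag-Leffler condition. For $M=\varprojlim N_n$ we get an exact sequence
$$0\to M\xrightarrow{\,p\,}M\to L\to0.$$
The module $M$ is $p$-adically separated. So it is a finitely generated graded module over the $p$-complete regular local ring $\fS'=\varprojlim(\fS/p^n)_\q$. As $\sigma$ is finite and free on $\fS'$, the maps $\varphi$ and $\psi$ pass to $M$.

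For a finitely generated graded $\bS_\q$-module $Y$ put
$$\chi(Y)=\sum_i(-1)^i[\Tor_i^{\bS_\q}(Y,\kappa(\q))]\in\Z[\Z/p],$$
where the bracket denotes the graded dimension. Choose a finite graded free resolution $F_\bullet$ of $M$ over $\fS'$. Then $F_\bullet/p$ resolves $L$. Counting basis elements gives
$$\chi(L)=\sum_i(-1)^i[\Tor_i^{\fS'}(M,\Omega)],\qquad\Omega=\Frac(\fS'/(t_1,t_2)).$$
Since $E$ has constant term $p$, it is invertible in $\Omega$. Using $\varphi$, we may thus replace $M$ by $\sigma^*M$ in the last sum. But $\sigma^*F_\bullet$ resolves $\sigma^*M$ and has a basis of degree $0$. Hence $\chi(L)=\rho[0]$. The Koszul complex on $t_1,t_2$ computes $\chi(\kappa(\q))$, and we obtain
$$\chi(N_1)=\rho[0]+c\,(2[0]-[1]-[-1]).$$
As $N_1$ is free, the coefficients of $\chi(N_1)$ are non-negative. So $c=0$ and $\chi(N_1)=\rho[0]$.\eop

\begin{prop}\label{Pmu}
Assume (\ref{emon}). A Frobenius system which admits an $(i,j)$-grading for each pair $i\ne j$ in $P$ is free.
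\end{prop}
\pf Suppose not. Let $\p$ be minimal in the union of the supports of the $C_n$ and the $D_i$. By Lemma \ref{Lmon} (a) we have $\p=\p_I$ with $I\subset P$, and $\p$ kills all $(C_n)_\p$ and $(D_i)_\p$. As $\p\in Z$, the number $m=|I|$ is at least $2$, and we may assume that $1,2\in I$. Lemma \ref{Ltwo} then gives $m\ge3$. We use the $(1,2)$-grading and localize everything at $\p$. Put $\Lambda=\bS_\p$ and $\Lambda'=\Lambda/(t_1,t_2)$. The ring $\Lambda'$ is regular of dimension $m-2$ and lies in degree $0$.

We first show that the $D_i$ vanish. This is clear for $i>m-2$, as $N_1$ has depth at least $2$. Let $F_\bullet$ be a finite graded free resolution of $N_1$. Let $F'_\bullet$ be the direct summand of $F_\bullet\otimes\Lambda'$ formed by the parts of non-zero degree in $\Z/p$. The module $N_1$ is locally free on the punctured spectrum of $\Lambda$. On the punctured spectrum of $\Lambda'$, the only homology of $F'_\bullet$ is therefore a vector bundle $H_0$. It vanishes at the generic point by Lemma \ref{Ltwo}. So $F'_\bullet$ has homology of finite length, and consequently
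\begin{equation}\label{evan}
H^j(\Hom_{\Lambda'}(F'_\bullet,\Lambda'))=0\quad\text{for }j<m-2.
\end{equation}
Now consider the spectral sequence
$$\Tor_b^\Lambda(\Ext^i_\Lambda(N_1,\Lambda),\Lambda')\Longrightarrow H^{i-b}(\Hom_\Lambda(F_\bullet,\Lambda')).$$
Only $b=0,1,2$ occur, so no differential meets the terms with $b=1$. As $t_1$ and $t_2$ kill $D_i$, the module $\Tor_1^\Lambda(D_i,\Lambda')$ is the sum of two copies of $D_i$. By Lemma \ref{Lmon} (b) they have the degrees $1$ and $-1$. They are thus subquotients of the group (\ref{evan}) with $j=i-1$. Hence $D_i=0$ also for $1\le i\le m-2$, and $N_1$ is free.

Let $n$ be minimal with $C_n\ne0$. In (\ref{eC}), the module $N_{n-1}$ is a successive extension of copies of $N_1$, so it has depth $m\ge3$. The module $N_n$ has depth at least $2$, being a module of sections over an open set that does not contain $\p$. So $N_n/N_{n-1}$ has depth at least $2$, and $C_n$ has depth at least $1$. This is impossible, as $C_n$ has finite length.\eop

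\section{Extending $p$-divisible groups}\label{S4}

\subsection{Regular bases}

\begin{prop}\label{Pext}
Let $S$ and $V$ be as in Section \ref{S2}. A $p$-divisible group $G$ over $V$ whose Frobenius system is free extends to $\Spec S$.
\end{prop}
\pf Let $M=\varprojlim N_n$. Let $\mathbb A$ be the $(p,E)$-completion of $\varinjlim_\sigma\fS$. The perfectoid ring $B=\mathbb A/(E)$ is the $p$-completion of $S[t_1^{1/p^\infty},\ldots,t_r^{1/p^\infty}]$, so it is faithfully flat over $S$. By Theorem \ref{TD} (b), $M\otimes\mathbb A$ comes from a $p$-divisible group $\cG$ over $B$.

Choose $f\in S$ which vanishes on $Z$ and at no generic point of $\Spec S/p$. The $p$-completion $B'$ of $B[1/f]$ is perfectoid. By the construction of the system and Theorem \ref{TD} (b) and (c), we have isomorphisms $\cG\cong G$ over $B'$ and over $B[1/p]$, and they agree over $B'[1/p]$.

Let $H_n=H^0(V,\mathcal O_{G[p^n]})$. This is a finitely generated reflexive $S$-module. Let $Y$ be either $H_n\otimes_SB$ or the affine algebra of $\cG[p^n]$. In both cases $p$ is injective on $Y$ and $f$ is injective on $Y/p$. Since $B'/p^m=(B/p^m)[1/f]$ for all $m$, it follows that $Y$ consists of those elements of $Y[1/p]$ whose image in $Y\otimes_BB'[1/p]$ lies in $Y\otimes_BB'$. Our two isomorphisms therefore identify the two modules $Y$.

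Thus $H_n$ is flat over $S$. As $Z$ has codimension at least $2$, the group structures and the transition maps extend to the schemes $\Spec H_n$. These form a $p$-divisible group, because they do so after base change to $B$.\eop

\subsection{Descent along solid algebras}\label{S42}

In this subsection $R\to S$ is a local homomorphism of strict rings with the same residue field $k$, such that $\Hom_R(S,R)\ne0$. The ring $S$ need not be regular. Choose an $R$-linear map $\lambda:S\to R$ with $\lambda(1)\ne0$. Its existence shows that $R\to S$ is injective. Put $K=\Frac R$.

Let $\mathfrak n$ be the maximal ideal of $S$. The completed tensor product
$$S_2=S\hat\otimes_RS=\varprojlim_i\,(S/\mathfrak n^i)\otimes_RS$$
is a complete noetherian local ring with residue field $k$. There is no need to complete the second factor in this formula, since $S/\mathfrak n^i$ has finite length over $R$. So, even if $\lambda$ is not continuous, we get a map $1\otimes\lambda:S_2\to S$ which is linear over the first factor.

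\begin{lemma}\label{Lsolid}
{\bf (a)} If $K'\subset\Frac S$ is a finite extension of $K$, then $S\cap K'$ is the normalization $R'$ of $R$ in $K'$.

\smallskip
{\bf (b)} The algebraic closure of $K$ in $\Frac S$ is finite over $K$.
\end{lemma}
\pf As $S$ is normal, we have $R'\subset S$. The form $(x,y)\mapsto\lambda(xy)$ on the field $K'$ is non-zero, hence non-degenerate. It embeds the ring $S\cap K'$ into the finite $R$-module $\Hom_R(R',R)$. This gives (a).

The linear form $\lambda\circ(1\otimes\lambda)$ on $S_2$ sends $x\otimes y$ to $\lambda(x)\lambda(y)$. By the same non-degeneracy, $K'\otimes_KK'\to S_2\otimes_RK$ is injective. Each $K'$ gives an idempotent of $K'\otimes_KK'$, namely that of the diagonal. If $K'\subsetneq K''$, the two idempotents differ in $K''\otimes_KK''$. The noetherian ring $S_2\otimes_RK$ has only finitely many idempotents, so there is no infinite chain of such fields.\eop

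\begin{prop}\label{Pdesc}
Let $U\subset\Spec R$ be admissible, with inverse image $V\subset\Spec S$. Let $G$ be a $p$-divisible group over $U$. If $G_V$ extends to a $p$-divisible group $\cG$ over $\Spec S$, then $G$ extends potentially.
\end{prop}
\pf Let $\mathcal D=W(k)[[z_1,\ldots,z_m]]$ be the universal deformation ring of $\cG_k$ (\cite{I}, Corollaire 4.8), and let $f:\mathcal D\to S$ classify $\cG$. We first show that each $x=f(z_i)$ is integral over $R$.

Let $\q_1,\ldots,\q_s$ be the minimal primes of $S_2$ whose intersection with $R$ is zero. There are $b\in R\setminus\{0\}$ and $N\ge1$ with $b(\q_1\cdots\q_s)^N=0$. The normalization of $S_2/\q_j$ is a strict ring with residue field $k$. The two pull backs of $\cG$ to it have the same generic fibre, namely the pull back of $G_K$. So they are isomorphic. The isomorphism reduces to an automorphism $g_j$ of $\cG_k$, which acts on $\mathcal D$, and we get
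$$x\otimes1\equiv1\otimes f(g_jz_i)\pmod{\q_j}.$$
Thus $b\,\Pi(x\otimes1)=0$ for the monic polynomial
$$\Pi(T)=\prod_j\big(T-1\otimes f(g_jz_i)\big)^N.$$
Divide $T^n$ by $\Pi$, substitute $x\otimes1$, multiply by $b$, and apply $1\otimes\lambda$. After cancelling $b$ we find
$$\lambda(1)\,x^n\in\sum_{l<\deg\Pi}Rx^l\qquad\text{for all }n\ge0.$$
Hence $R[x]$ is finite over $R$.

It follows that $f$ factors through a finite $R$-subalgebra $R_1\subset S$. So $\cG$ is the pull back of a $p$-divisible group $\cG_1$ over $R_1$. The generic fibres of $\cG_1$ and $G$ are \'etale and become isomorphic over $\Frac S$. They are therefore isomorphic over the algebraic closure of $K$ in $\Frac S$. By Lemma \ref{Lsolid} (b), there is a finite Galois extension $K'/K$ such that $G_{K'}$ extends to a $p$-divisible group $\cG'$ over the normalization $R'$ of $R$ in $K'$.

It remains to remove the ramification over $U$. The Galois group $\Gamma$ acts on $\cG'$, compatibly with its action on $R'$. Let $\Gamma_0$ be the kernel of $\Gamma\to\Aut(\cG'_k)$. The map which classifies the deformation $\cG'$ of $\cG'_k$ is $\Gamma_0$-invariant. So $\cG'$ comes from a $p$-divisible group $\cG_0$ over $R_0=(R')^{\Gamma_0}$. Deformations have no non-trivial automorphisms, so this identification respects the actions of $\Gamma_0$. By Galois descent, the generic fibre of $\cG_0$ is the pull back of $G_K$.

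Let $\p$ be a prime of $R'$ above $U$, and let $\gamma$ lie in its inertia group. Then $\gamma$ induces an automorphism of the $p$-divisible group $\cG'_{R'/\p}$. Above $U$, the group $\cG'$ with its $\Gamma$-action is the pull back of $G$. So this automorphism is trivial at the generic point of $R'/\p$. By flatness it is trivial, and thus $\gamma\in\Gamma_0$. As $\Gamma_0$ contains all these inertia groups, $\Spec R_0$ is \'etale over $U$.\eop

\section{Extending abelian schemes}\label{S5}

Fix a prime $\ell\ge3$ different from $p$. Let $\mathcal A_g$ be the moduli scheme of principally polarized abelian schemes of dimension $g$ with a symplectic similitude structure of level $\ell$. It is quasi-projective over $\Z[1/\ell]$ (\cite{MFK}, Theorems 7.9 and 7.10).

\begin{lemma}\label{Lreg}
Let $S$ be a strict regular ring and $V\subset\Spec S$ admissible. An abelian scheme $A$ over $V$ extends to $\Spec S$ if $A[p^\infty]$ does.
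\end{lemma}
\pf For the punctured spectrum of any regular local ring of mixed characteristic, this is \cite{VZ}, Proposition 23 (a). Let $V'$ be the largest open set to which $A$ extends. If $V'\ne\Spec S$, that result extends $A$ to the local ring at a generic point of the complement, hence to a neighbourhood of this point. This is a contradiction.\eop

\begin{prop}\label{Pab}
Let $R\to S$ be a local homomorphism of normal noetherian local rings of mixed characteristic $(0,p)$. Let $U\subset\Spec R$ and its inverse image $V\subset\Spec S$ be admissible. Let $A$ be an abelian scheme over $U$ such that $A[\ell]$ and $\mu_{\ell,U}$ are constant and $A_V$ extends to $\Spec S$. Then $A$ extends to $\Spec R$ in each of the following cases:

\medskip
{\bf (a)} $R\subset S$ and $S\cap\Frac R=R$;

\smallskip
{\bf (b)} $\Pic U$ is a torsion group.
\end{prop}
\pf Direct factors of extendable objects extend. By Zarhin's trick \cite{Z} we may thus replace $A$ by $(A\times A^{\rm t})^4$ and assume that it is principally polarized. A level structure gives a morphism $\alpha:U\to\mathcal A_g\subset\mathbb P^N$. By assumption, its composite with $V\to U$ extends to $\beta:\Spec S\to\mathcal A_g$. It is enough to extend $\alpha$ to a morphism $\Spec R\to\mathbb P^N$. Indeed, such a morphism lands in the closure of $\mathcal A_g$, and it maps the closed point into $\mathcal A_g$ because $\beta$ does.

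Write $\beta=(y_0:\cdots:y_N)$ with $y_i\in S$ and, say, $y_0=1$. In case (a), the $y_i$ are also the affine coordinates of $\alpha$ at the generic point. So they lie in $S\cap\Frac R=R$.

In case (b) we may assume, after a Veronese embedding, that $\alpha^*\mathcal O(1)$ is trivial. Then $\alpha=(x_0:\cdots:x_N)$ with $x_i\in H^0(U,\mathcal O)=R$. On $V$ we have $x_i=wy_i$ with $w\in H^0(V,\mathcal O)^\times=S^\times$. So $x_0$ is a unit in $S$, hence in $R$.\eop

\begin{cor}\label{Cdesc}
Proposition \ref{Pdesc} also holds for abelian schemes, provided $V$ is admissible.
\end{cor}
\pf If $A_V$ extends to $\Spec S$, then $A[\ell]_V$ is constant. So $V\to U$ lifts to a connected finite \'etale cover $U'$ which trivializes $A[\ell]$. The normalization $R'$ of $R$ in $U'$ is then a subring of $S$. By Lemma \ref{Lsolid} (a), Proposition \ref{Pab} (a) applies to $R'\subset S$.\eop

\begin{lemma}\label{Lflat}
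Let $X$ be a normal noetherian flat $\Z_{(p)}$-scheme and $U\subset X$ admissible. An abelian scheme or a $p$-divisible group over $U$ extends to $X$ if, for each $x\notin U$, its pull back extends over some faithfully flat strict local $\mathcal O_{X,x}$-algebra $R_x$.
\end{lemma}
\pf The direct image on $X$ of a vector bundle on $U$ is coherent and commutes with flat base change. Applied to the algebras of the $G[p^n]$, this settles the case of a $p$-divisible group $G$. For an abelian scheme $A$, it shows that $A[\ell]$ extends to a finite \'etale $X$-scheme. By Galois descent we may therefore assume that $A[\ell]$ and $\mu_\ell$ are constant. Proposition \ref{Pab} (a), applied to $\mathcal O_{X,x}\subset R_x$, now extends $A$ to a neighbourhood of each $x$.\eop

\begin{lemma}\label{Lpi}
Let $R$ be strict, and let $U\subset\Spec R$ be admissible but not simply connected. Then some abelian scheme and some $p$-divisible group over $U$ do not extend to $\Spec R$.
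\end{lemma}
\pf Take the Weil restrictions of $\mathbb Q_p/\Z_p$ and of an elliptic curve defined over $W(k)$ along a non-trivial connected finite \'etale cover of $U$. The $p$-torsion of the first and the $\ell$-torsion of the second are \'etale and not constant. But a finite flat $R$-scheme which is \'etale over $U$ has a unit as its discriminant, and so it is constant.\eop

\subsection{Proofs of Theorem \ref{T1} and Corollary \ref{C1}}\label{S51}

By Propositions \ref{Pfree} and \ref{Pext} and Lemma \ref{Lreg}, all $p$-divisible groups and abelian schemes over $V$ extend to $\Spec S$. Theorem \ref{T1} (a) now follows from Proposition \ref{Pdesc} and Corollary \ref{Cdesc}. Part (b) follows from Proposition \ref{Pab} (b).

For Corollary \ref{C1} we may assume that $R=\hat R$, by Lemma \ref{Lflat}. Let $S$ be the quotient (\ref{eVZ}). The condition on $g$ says that its maximal ideal is not critical. So Theorem \ref{T1} (b) applies to the punctured spectra. The statement in parentheses is \cite{Gr}, Expos\'e X, Th\'eor\`eme 3.4 and Expos\'e XI, Th\'eor\`eme 3.13.\eop

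\subsection{Proof of Theorem \ref{T2}}\label{S52}

The map $(v_1,\ldots,v_r)$ embeds $Q^{\gp}$ into $\Z^r$, and $Q=Q^{\gp}\cap\mathbb N^r$. Thus $W(k)[[Q]]$ is a subring of $\fS=W(k)[[t_1,\ldots,t_r]]$. Discarding the monomials outside $Q$ is a $W(k)[[Q]]$-linear retraction. So $R$ is a direct summand of the strict regular ring $S=\fS/(E)$.

We check that the inverse image $V$ of $U$ is admissible. It suffices to show that a prime $\p$ of height $1$ of $\bS$ contracts to a prime of height at most $1$ of $k[[Q]]$. The prime $\p$ contains at most one variable, say none of $t_2,\ldots,t_r$. Inverting the monomials of the facet $v_1=0$ turns $k[Q]$ into $k[Q']$, where $Q'=\{u\in Q^{\gp}\mid v_1(u)\ge0\}$. As $v_1$ is onto, $k[\mathbb N\times\Z^{r-1}]$ is a free $k[Q']$-module. Moreover, $\bS$ is a completion of the noetherian ring $k[[Q]]\otimes_{k[Q]}k[\mathbb N^r]$. Hence $k[[Q]]\to\bS$ is flat at $\p$, and the claim follows by going down.

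In case (a), suppose that $\p\notin V$ is critical. Then $\mathfrak a\subset\p$. Iterating the inclusion $h\p\subset\p^{[p]}$ gives $h^{(q-1)/(p-1)}\p\subset(t_1^q,\ldots,t_r^q)$. The last ideal meets $k[[Q]]$ in $\mathfrak i_q$, which contradicts the hypothesis. So Theorem \ref{T1} (a) applies.

In case (b), condition (\ref{emon}) holds with $a_i=v_i(u)$. For $i\ne j$ in $P$, the congruence $v_i\equiv v_j$ says that $W(k)[[Q]]$ has degree $0$ for the $(i,j)$-grading. The pull back to $V$ of a $p$-divisible group over $U$ is therefore $\mu_p$-equivariant, and its Frobenius system is $(i,j)$-graded. By Propositions \ref{Pmu} and \ref{Pext}, this pull back extends to $\Spec S$. By Lemma \ref{Lreg} the same is true for abelian schemes. We conclude with Proposition \ref{Pdesc} and Corollary \ref{Cdesc}.\eop

\subsection{Proof of Theorem \ref{T3}}\label{S53}

The scheme $X$ is log regular (\cite{K}, Theorem 8.2). Write $R_x=W(k)[[Q]]/(E)$, where $Q$ is the product of the characteristic monoid at $x$ and a free monoid. Since $p$ is a section of the log structure, it is a unit times a monomial $t^u$ in $R_x$. So we can take $E=p-wt^u$ with $w$ a unit. The branches of the special fibre at $x$ correspond to the $v_i$ with $v_i(u)>0$, and $v_i(u)$ is the order of $p$ along the branch. If the facets of two such forms $v_i,v_j$ meet in a face of codimension $2$, we call $v_i,v_j$ {\it adjacent}. That face defines a double point of $X$, whose thickness is the index of $(v_i,v_j)(Q^{\gp})$ in $\Z^2$ (cf. \cite{K}, Section 7).

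Assume (iii). We verify the hypothesis of Theorem \ref{T2} (b). Let $v_i(u)=v_j(u)=p-1$. If $v_i$ and $v_j$ are adjacent, then by (iii) they are linearly dependent modulo $p$. They take the same non-zero value modulo $p$ at $u$, so they are congruent. If $Q$ is simplicial, any two such forms are adjacent. If the special fibre is reduced, all non-zero values $v_l(u)$ equal $e=p-1$. The corresponding $v_l$ are then the vertices of the pointed polyhedron
$$\{v\in\Hom(Q,\mathbb R_{\ge0})\mid v(u)=e\}.$$
Any two vertices are joined by a path of bounded edges, and the ends of an edge are adjacent. So $v_i\equiv v_j\bmod p$ in both cases. This proves (i) and (ii).

For the converse we make no assumption on the special fibre or on the monoids. We use \cite{VZ}, Theorem 28 (i) and (ii): a regular ring $W(k)[[t_1,t_2]]/(p-g)$ of mixed characteristic, with $g\in(t_1,t_2)$, is neither quasi-healthy nor $p$-quasi-healthy if $g$ is divisible by $t_1^p$ or by $(t_1t_2)^{p-1}$. Its punctured spectrum is simply connected, so the counterexamples do not even extend potentially.

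Suppose that $p$ has order at least $p$ along some component. Choose a point $x$ of codimension $1$ in that component at which the characteristic monoid has rank $1$. Then $R_x$ is a regular ring of the first kind, and (i) and (ii) fail.

Suppose finally that $x$ is a double point with both orders equal to $p-1$ and with thickness prime to $p$. The ring $S$ attached to $R_x$ in Subsection \ref{S52} is of the second kind. The group $\Gamma=\Hom(\Z^2/Q^{\gp},k^\times)$ acts on $S$ through Teichm\"uller representatives, with invariants $R_x$. Each of the two basis vectors generates $\Z^2/Q^{\gp}$, so $\Gamma$ acts freely on the punctured spectrum $V$ of $S$. Thus $V$ is the universal cover of the punctured spectrum $U$ of $R_x$. Take an object over $V$ that does not extend, and form its Weil restriction to $U$. The pull back of the latter to $V$ has the given object as a direct factor. So the Weil restriction does not extend potentially, and (i) and (ii) fail.\eop

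\subsection{Example}\label{S54}

Let $O$ be strict, with uniformizer $\pi$ and ramification index $e$. Let $R=O[[y,z]]/(yz-\pi^\nu)$ with $\nu\ge1$. {\it Then $R$ is quasi-healthy if and only if it is $p$-quasi-healthy, and this happens exactly when $\nu=p^s$ for some $s\ge0$ and either $e\le p-2$, or $e=p-1$ and $s\ge1$.}

Here $S=O[[t_1,t_2]]/(t_1t_2-\pi)$, with $y=t_1^\nu$ and $z=t_2^\nu$. Let $U$ and $V$ be the punctured spectra. Every connected finite \'etale cover of $U$ is dominated by $V$. If $\nu=p^s$, the map $V\to U$ is radicial over the points of characteristic $p$, so $U$ is simply connected. If a prime $l\ne p$ divides $\nu$, adjoining $y^{1/l}$ gives a non-trivial \'etale cover of $U$.

For $e\le p-1$ the assertion now follows from Lemma \ref{Lpi} and Subsection \ref{S53}. For $e\ge p$ the ring $O[[T]]$ is neither quasi-healthy nor $p$-quasi-healthy. Pull back the counterexamples along the finite map $O[[T]]\to R$, $T\mapsto y+z$. By Proposition \ref{Pdesc} and Corollary \ref{Cdesc}, they do not extend to $\Spec R$.

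\subsection{A counterexample}\label{S55}

Let $p\ge3$. Put
$$Q=\{b\in\mathbb N^4\mid b_1+b_2=(p-1)(b_3+b_4)\},\qquad E=p-(t_1t_2)^{p-1}t_3t_4.$$
The ring $R=W(k)[[Q]]/(E)$ is strict of dimension $3$. Let $U$ be its punctured spectrum. Setting $t_1=t_2=1$ gives the quotient $W(k)[[t_3,t_4]]/(p-t_3t_4)$, which is of the form (\ref{eVZ}).

The scheme $U$ is simply connected. Indeed, let $S$ and $V$ be as in Subsection \ref{S52}. As $V$ is simply connected, the normalization of $R$ in a connected finite \'etale cover of $U$ embeds into $S$. The group $k^\times$ acts on $S$ with weights $(1,1,1-p,1-p)$, and its invariants are $R$. Being divisible, it acts trivially on the algebraic closure of $\Frac R$ in $\Frac S$, which is a finite extension by Lemma \ref{Lsolid} (b). So the cover is trivial.

We show that $R$ is neither quasi-healthy nor $p$-quasi-healthy, by a variant of the Raynaud--Gabber construction. The elements $a_i=t_i^{p-1}t_3$, $i=1,2$, divide $p$ in $R$. By \cite{OT} they define group schemes $H_i=\Spec R[X_i]/(X_i^p-a_iX_i)$ of order $p$. Put $c=t_2/t_1\in\Frac R$, so that $a_2=c^{p-1}a_1$. Let $U_i\subset U$ be the open set where $t_i^{p-1}t_3$ or $t_i^{p-1}t_4$ is invertible. Then $U=U_1\cup U_2$, the function $c$ is regular on $U_1$, and $c^{-1}$ is regular on $U_2$. The equation $X_2=cX_1$ defines the graph of a homomorphism $H_1\to H_2$ over $U_1$. The equation $X_1=c^{-1}X_2$ defines the graph of a homomorphism $H_2\to H_1$ over $U_2$. The two graphs glue to a finite flat subgroup scheme $H\subset(H_1\times H_2)_U$ of order $p$.

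If $H$ extended to a finite flat closed subgroup scheme of $H_1\times H_2$, one of its two projections would be an isomorphism at the closed point, hence everywhere. Then $c$ or $c^{-1}$ would lie in $R\subset S$, which is false.

Now embed $H_1\times H_2$ into an abelian scheme $A$ over $R$ (\cite{BBM}, Th\'eor\`eme 3.1.1). Suppose that the $p$-divisible group of $A_U/H$ extends to $\cG$. The quotient map and its complementary isogeny extend to homomorphisms between $A[p^\infty]$ and $\cG$ whose composites are $p$. The kernel of the first is then a finite flat closed subgroup scheme which extends $H$, and by flatness it lies in $H_1\times H_2$. This is a contradiction. So neither $A_U/H$ nor its $p$-divisible group extends.

The scheme $\Spec W(k)[Q]/(E)$ is log smooth over $W(k)$. The orders of $p$ along the components of its special fibre are $p-1,p-1,1,1$, and the first two components meet only in a point of codimension $3$. It therefore satisfies (iii) of Theorem \ref{T3}, but neither (i) nor (ii).

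\section{Integral models and N\'eron models}\label{S6}

Let $O$ be a discrete valuation ring of mixed characteristic $(0,p)$ with field of fractions $K$. For $e\le p-1$, \cite{VZ}, Theorem 31 shows that a smooth projective $O$-scheme which is finite over $\mathcal A_{g,O}$ is the N\'eron model of its generic fibre. The mapping property persists for log smooth test schemes, and no condition on fundamental groups is needed.

\begin{thm}\label{T4}
Let $Y$ be a proper $O$-scheme which is finite over $\mathcal A_{g,O}$. Let $X$ be as in Theorem \ref{T3} and satisfy (iii). Then every $K$-morphism $X_K\to Y_K$ extends uniquely to an $O$-morphism $X\to Y$.
\end{thm}
\pf As $Y$ is proper and $X$ is normal, the morphism extends to an admissible $U\subset X$. Let $A$ be the resulting abelian scheme over $U$. By Theorem \ref{T3}, its pull back extends over a finite normal extension of each $R_x$. Because of the level structure, Proposition \ref{Pab} (a) shows that it extends over $R_x$ itself. By Lemma \ref{Lflat}, $A$ extends to $X$. The polarization and the level structure extend as well, and we get a morphism $X\to\mathcal A_{g,O}$. Since $X$ is normal and $Y$ is finite over $\mathcal A_{g,O}$, the given lift $U\to Y$ extends uniquely to $X$.\eop

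\end{document}
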